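\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parn}{}[subsection]

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hypersurface complements without birational rulings]{Log-uniruled hypersurface complements without birational $\A^1$-rulings}
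\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Kishimoto proved that the complement of a smooth hypersurface of degree $n\geq3$ in $\PP^n$ is $\A^1$-uniruled but contains no cylinder. We show that for every smooth hypersurface $Q$ of degree $d\geq3$ and every birational morphism $\A^1\times S\to\PP^n$, a general curve of the family meets $Q$ at least $d-1$ times. This bound is optimal, and it implies that $\PP^n\setminus Q$ is not even birationally $\A^1$-ruled. We extend the latter conclusion to singular hypersurfaces, under a bound on a log canonical threshold which is optimal when $d$ is odd.
\end{abstract}
\maketitle

\section*{Introduction}

An affine variety $X$ can be covered by affine lines in several senses. It is \emph{$\A^1$-uniruled} if a general point lies on the image of a non constant morphism $\A^1\to X$, and \emph{$\A^1$-ruled} if it contains a cylinder, that is, a dense open subset of the form $\A^1\times S$. Between these lies the condition that there exist a birational morphism $\A^1\times S\to X$, in which case we say that $X$ is \emph{birationally $\A^1$-ruled}. A single curve of the family then passes through a general point, but the curves may be singular and may meet each other. Like ruledness for projective varieties, this condition is invariant under proper birational morphisms. For smooth complex affine surfaces the three conditions agree, by work of Miyanishi--Sugie \cite{MS} and Keel--McKernan \cite{KM}.

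Dubouloz and Kishimoto \cite{DK} separated the first two in every dimension $n\geq3$, by means of the complement of a smooth hypersurface $Q\subset\PP^n$ of degree $n$. A cylinder in $\PP^n\setminus Q$ yields an action of the additive group. They exclude such an action using the non ruledness of $Q$ if $n\geq4$, and the irrationality of the cyclic triple cover if $n=3$. The first argument extends to other non ruled smooth hypersurfaces, such as those of Koll\'ar \cite{Ko}. Cheltsov, Dubouloz and Park \cite{CDP} obtained further obstructions from the $\alpha$-invariant of the boundary; see also \cite{Pa} and the survey \cite{CPPZ}. These methods depend on the birational geometry of $Q$ or of its cyclic cover, whereas smooth cubics of every even dimension can be rational. Moreover, a birational morphism $\A^1\times S\to X$ need not give any group action on $X$.

Our main result excludes all such morphisms, for every smooth hypersurface of degree at least three, and measures by how much they fail to exist. It holds over an algebraically closed field of any characteristic.

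\begin{thmA}
Let $Q\subset\PP^n$, $n\geq2$, be a smooth hypersurface of degree $d\geq3$. For every birational morphism $\varphi:\A^1\times S\to\PP^n$, the divisor $\varphi^*Q$ has degree at least $d-1$ on a general line $\A^1\times\{s\}$. In particular, for $3\leq d\leq n$, the variety $\PP^n\setminus Q$ is $\A^1$-uniruled but not birationally $\A^1$-ruled.
\end{thmA}

For every $Q$, the bound $d-1$ is attained by the lines through a point of $Q$. The range $3\leq d\leq n$ is optimal too: the complement contains a cylinder if $d\leq2$, and in characteristic zero it is not $\A^1$-uniruled if $d>n$.

The proof takes place in a space of Laurent polynomials $x(t)$, viewed as germs of curves at $t=\infty$. Let $F$ be an equation of $Q$. From a family violating the bound, we construct a cycle of germs along which $F(x(t))$ grows slowly, and whose intersection number with the polynomial curves through a general point equals one. We then use Hensel's lemma to show that all such numbers are divisible by $d-1$. Counts of curves with prescribed jets are familiar in symplectic geometry, see for instance \cite{McS}. Our way of keeping the counts integral in the presence of multiple covers is inspired by \cite{FO,BX}. No result of these papers is used: the proof relies on the intersection theory of \cite[Chapters 2 and 3]{Fu}.

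In the last section we allow $Q$ to be singular. Some restriction is needed, since the complement of every singular cubic surface contains a cylinder \cite{CDP,Vi}. Let $\sigma(Q)$ be the log canonical threshold of the ideal sheaf $(f)+J_f^2$ on $\PP^n$, where $f$ is a local equation of $Q$ and $J_f$ is its Jacobian ideal. This invariant was studied by Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite{CKM}, who proved that $\sigma(Q)>1$ exactly when $Q$ has rational singularities. It is infinite when $Q$ is smooth.

\begin{thmB}
Let $Q\subset\PP^n_{\C}$ be a hypersurface of degree $d$, where $3\leq d\leq n$. Suppose that $(d-1)\sigma(Q)>n$ if $d$ is odd, and that $(d-1)\sigma(Q)>n+\frac12$ if $d$ is even. Then $\PP^n\setminus Q$ is $\A^1$-uniruled but not birationally $\A^1$-ruled.

On the other hand, for every $d\geq3$ and every multiple $n\geq d$ of $d-1$, there is a hypersurface $Q\subset\PP^n_\C$ of degree $d$ with $(d-1)\sigma(Q)=n$ whose complement is $\A^1$-ruled.
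\end{thmB}

If the Hessian of $f$ has rank at least $\rho$ at every singular point of $Q$, then $\sigma(Q)\geq\rho/2$. The criterion therefore covers all nodal hypersurfaces of degree $4\leq d\leq n$, and all hypersurfaces of degree $n\geq5$ with quadratic singularities of rank at least three. For even $d$, we leave open the case $n<(d-1)\sigma(Q)\leq n+\frac12$.

\section{Preliminaries on affine rulings and Laurent polynomials}

We work over an algebraically closed field $\Bbbk$. We set $N=n+1$ and let $F$ be a form of degree $d\geq3$ in $N$ variables defining $Q$, with gradient $\nabla F=(F_1,\dots,F_N)$.

\subsection{Affine lines in hypersurface complements}

\begin{parn}\label{par:uniruled}
If $d\leq n$, then $\PP^n\setminus Q$ is $\A^1$-uniruled, whatever the singularities of $Q$. Indeed, for $F(x)\neq0$, the identity $F(x+tv)=F(x)$ amounts to $d$ homogeneous equations in $[v]\in\PP^n$, so it has a solution. One of these equations is $F(v)=0$. Hence $v$ is not proportional to $x$, and $t\mapsto[x+tv]$ is not constant.
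\end{parn}

\begin{parn}\label{par:lift}
Let $\varphi:\A^1\times S\to\PP^n$ be a birational morphism. After shrinking $S$, the line bundle $\varphi^*\cO(1)$ is trivial, and $\varphi$ lifts to a morphism $\tilde\varphi$ to $\A^N\setminus\{0\}$. Then
\[
\Phi:\A^1\times(S\times\Gm)\to\A^N,\qquad(t,s,\mu)\mapsto\mu\,\tilde\varphi(t,s),
\]
is birational, and $\deg_t(F\circ\Phi)$ is the degree of $\varphi^*Q$ on a general line. It thus suffices to study birational morphisms to $\A^N$.
\end{parn}

\subsection{Intersection numbers on a space of Laurent polynomials}\label{sub:W}

For a Laurent series $g$ in $t^{-1}$, we write $[g]_j$ for the coefficient of $t^j$, and $[g]_{>0}$ and $[g]_{<0}$ for its parts with positive and negative exponents. The degree of $g$ is the largest exponent which occurs. The same notation applies to vectors of series.

\begin{parn}
Fix an integer $e\geq1$ and a point $o\in\Bbbk^N$, and put $L=de$. Let $V$ be the vector space of Laurent polynomials
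\[
x(t)=\sum_{j=-L}^ec_jt^j,\qquad c_j\in\Bbbk^N.
\]
The group $\Gm$ acts by $x(t)\mapsto x(\lambda t)$, so that the coordinates of $c_j$ have weight $j$. The open set $V^\circ=\{\deg x\geq1\}$ has a quasi-projective geometric quotient
\[
W=V^\circ/\Gm=\operatorname{Proj}\textstyle\bigoplus_{j\geq0}\Bbbk[V]_j.
\]
For $x\in V^\circ$, let $m(x)=\gcd\{j\mid c_j\neq0\}$, an integer between $1$ and $e$. The condition $m\mid m(x)$ defines a closed subset $W^m\subset W$. On the open set where $m(x)$ divides $j$, the sheaf $\cO(j)$ of functions of weight $j$ is invertible. It is locally generated there by a Laurent monomial in coordinates which do not vanish.

Let $z_1,\dots,z_k$ be the coordinates of $c_0-o,c_{-1},\dots,c_{-L}$, and let $-a_i$ be the weight of $z_i$. Their common zero locus in $W$ parametrizes polynomial curves starting at $o$. It is a weighted projective space, hence complete. Note that $z_i$ vanishes outside the open set $U_i=\{x\in W:m(x)\mid a_i\}$. We put
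\[
I_m=\{i:m\mid a_i\},\qquad k_m=|I_m|=N(\lfloor L/m\rfloor+1).
\]
Thus $z_i$ vanishes on $W^m$ for $i\notin I_m$, and $k_1=k$.
\end{parn}

\begin{defn}
A \emph{$W$-variety} is an integral scheme $Y$ with a projective morphism $\pi:Y\to W$. We write $m(Y)$ for the value of $m$ at the image of its generic point. An \emph{extension} of $z_i$ on $Y$ is a line bundle $\mathcal L_i$ on $Y$, together with an isomorphism with $\pi^*\cO(-a_i)$ over $\pi^{-1}(U_i)$.
\end{defn}

\begin{parn}\label{par:numbers}
Extensions exist after a projective birational modification of $Y$, and they pull back under morphisms of $W$-varieties. An extension defines a pseudo-divisor
\[
H_i=(\mathcal L_i,\ \pi^{-1}\{z_i=0\},\ z_i)
\]
in the sense of \cite[\S2.2]{Fu}. Suppose that $\pi(Y)\subset W^m$ and $I\supset I_m$, and let $\alpha$ be a cycle of dimension $|I|$ on $Y$. Then $(\prod_{i\in I}H_i)\cdot\alpha$ is a class of zero-cycles on the complete scheme $\pi^{-1}\{z_1=\dots=z_k=0\}$. We denote its degree by $(H_I\cdot\alpha)\in\mathbb Z$. By \cite[\S\S2.3--2.4]{Fu}, this number does not depend on the order of the factors, vanishes if $\alpha$ is rationally equivalent to zero, and satisfies the projection formula. It may depend on the extensions.
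\end{parn}

\begin{parn}
For an integer $D\geq2$, we let
\[
Z_D=\{x\in W:\deg F(x)<D\,m(x)\}.
\]
This set is closed, being the union of the finitely many closed sets $W^m\cap\{\deg F(x)<Dm\}$.
\end{parn}

\section{Complements of smooth hypersurfaces of degree $d\geq3$}

\subsection{The cycle associated with a birational ruling}

\begin{prop}\label{prop:one}
Let $\Phi:\A^1\times S\to\A^N$ be a birational morphism with $\deg_t(F\circ\Phi)<D$. Then, for $e=\deg_t\Phi$ and a suitable point $o$, there exist a $W$-variety $Y$ with $\pi(Y)\subset Z_D$, extensions of $z_1,\dots,z_k$ on $Y$, and a $k$-cycle $\alpha$ on $Y$ such that $(H_{I_1}\cdot\alpha)=1$.
\end{prop}

\begin{proof}
We may assume that $S$ is a smooth closed subvariety of an affine space $\A^{l-1}$. Write
\[
\Phi^{-1}=(f_1/f_0,\dots,f_l/f_0)
\]
with polynomials $f_i$, the first component being $t$. Then $\Phi$ is an isomorphism over $\{f_0\neq0\}$. Let $r=\deg_t(f_0\circ\Phi)$. Put $\epsilon_1=1$, and $\epsilon_i=0$ for $i\neq1$, so that $\deg_t(f_i\circ\Phi)\leq r+\epsilon_i$. After a translation in $t$, we can choose $s_0\in S$ such that $p_0(t)=f_0(\Phi(t,s_0))$ has degree $r$ and $p_0(0)\neq0$. We set $o=\Phi(0,s_0)$.

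\smallskip\noindent\emph{Step 1: the equations.}
Let $\Pi\simeq\PP^r$ be the projective space of polynomials $p(t)$ of degree at most $r$, and let $\Lambda=\bigoplus_{j=1}^{L+r}\Bbbk^Nt^{-j}$. Let $\mathcal E$ be the variety of triples $(x_+,[p],p\otimes\eta)$, where $x_+\in\Bbbk[t]^N$ satisfies $1\leq\deg x_+\leq e$, and $p\otimes\eta$ lies in the fiber of $\cO_\Pi(-1)\otimes\Lambda$ over $[p]$. To such a triple we attach
\[
x=x_++[p\eta]_{<0},\qquad u=x-p\eta.
\]
Note that $u$ is a polynomial in $t$. Choose vectors of polynomials $G_i$ such that $f_i(x)-f_i(u)=(x-u)\cdot G_i(x,u)$ identically. Let $\mathcal C\subset\mathcal E$ be defined by
\begin{equation}\label{eq:C}
\deg F(x)<D,\qquad f_i(u)+p\,[\eta\cdot G_i(x,u)]_{>0}\in p\cdot\Bbbk[t]_{\leq\epsilon_i}\quad(0\leq i\leq l).
\end{equation}
The spaces $p\cdot\Bbbk[t]_{\leq\epsilon_i}$ form subbundles of a trivial bundle over $\Pi$, so $\mathcal C$ is a closed subscheme. It is invariant under the action of $\Gm$ induced by $t\mapsto\lambda t$. On $\mathcal E$ we have an invariant section
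\[
\zeta=(x_+(0)-o,\ p\otimes\eta)\quad\text{of the pull-back of}\quad\cV=\cO_\Pi^N\oplus(\cO_\Pi(-1)\otimes\Lambda).
\]

We claim that the zero scheme of $\zeta$ on $\mathcal C$ is the orbit $O$ of $(\Phi(t,s_0),[p_0],0)$. This orbit satisfies \eqref{eq:C}, and it is free because $\partial_t\Phi(0,s_0)\neq0$. Conversely, consider a point of the zero scheme with values in a local ring $R$. Then $x=u=x_+$, $x(0)=o$, and $f_i(x)=pg_i$ with $g_i\in R[t]_{\leq\epsilon_i}$. Since $f_0(o)\neq0$, both $p(0)$ and $g_0$ are units. Computing in $R[[t]]$, we get
\[
\Phi^{-1}(x)=(g_1/g_0,\dots,g_l/g_0)=(\lambda t,s_0)
\]
for some $\lambda\in R$. This is a unit, as $x$ is not constant modulo the maximal ideal. So $x=\Phi(\lambda t,s_0)$ and $[p]=[p_0(\lambda t)]$, as claimed.

\smallskip\noindent\emph{Step 2: the scheme $\mathcal C$ is smooth of dimension $\rk\cV+1$ along $O$.}
By Step 1, its tangent spaces along $O$ have at most this dimension. It suffices to show that $\zeta$ has a formal section through a point of $O$. Such a section is transversal to $O$, and hence gives the same number as a lower bound for $\dim\mathcal C$. We trivialize $\cO_\Pi(-1)$ near $[p_0]$ by monic polynomials.

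Let $(R,\mathfrak m)$ be a local Artin $\Bbbk$-algebra with residue field $\Bbbk$, and let $w\in\mathfrak m\otimes\Bbbk^N$ and $\eta\in\mathfrak m\otimes\Lambda$. We look for
\[
\beta_0\in R[t]\times S(R[t]),\qquad\beta_\infty\in(t+R[[t^{-1}]])\times S(R[[t^{-1}]]),
\]
both reducing to $(t,s_0)$, such that $u=\Phi(\beta_0)$ and $x=\Phi(\beta_\infty)$ satisfy
\begin{equation}\label{eq:RH}
x-u=p\eta,\qquad[x]_0=o+w.
\end{equation}
Here $p$ is the monic polynomial of degree $r$ which generates the ideal $(f_0(u))$ of $R[t]$. It exists by Hensel's lemma.

Let $\mathfrak b\subset\mathfrak m$ be an ideal with $\mathfrak m\mathfrak b=0$. We show that a solution modulo $\mathfrak b$ lifts to $R$. Since $S$ is smooth, we can lift $\beta_0$ and $\beta_\infty$. These lifts can be modified by arbitrary vectors $\xi_0\in\mathfrak b\otimes\Bbbk[t]^N$ and $\xi_\infty\in\mathfrak b\otimes\Bbbk[[t^{-1}]]^N$, where $\Bbbk^N$ is identified with $\Bbbk\oplus T_{s_0}S$. This leaves $p\eta$ unchanged and adds $A(t)(\xi_\infty-\xi_0)$ to $x-u$, where $A(t)$ is the Jacobian matrix of $\Phi$ at $(t,s_0)$. The polynomial matrix $A(t)$ is invertible at $t=0$, hence over $\Bbbk((t^{-1}))$. Since $\Bbbk((t^{-1}))=\Bbbk[t]+\Bbbk[[t^{-1}]]$, the first equation can be solved. Adding the same constant vector $\xi$ to $\xi_0$ and $\xi_\infty$ preserves it and adds $A(0)\xi$ to $[x]_0$. So the second equation can be solved as well.

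For a solution of \eqref{eq:RH} we have $[x]_{<0}=[p\eta]_{<0}$. The form of $\beta_\infty$ gives $\deg x\leq e$, $\deg F(x)<D$ and $\deg f_i(x)\leq r+\epsilon_i$. The form of $\beta_0$ gives $f_i(u)=pg_i$ with $g_i\in R[t]$. Thus $g_i+\eta\cdot G_i(x,u)=f_i(x)/p$ has degree at most $\epsilon_i$, which implies \eqref{eq:C}. We have obtained an $R$-point of $\mathcal C$ with $\zeta=(w,\eta)$. Successive liftings give the required formal section.

\smallskip\noindent\emph{Step 3: compactification.}
Let $C$ be the irreducible component of $\mathcal C$ containing $O$, with its reduced structure. Let $\bar x\in V^\circ$ be obtained from $x$ by deleting the terms of exponent less than $-L$. Since $L=de$, we still have $\deg F(\bar x)<D$ on $C$.

Regard $z=(z_1,\dots,z_k)$ as an invariant section of the equivariant bundle $\cV'=\cO\otimes\bigoplus_{j=0}^L\Bbbk^Nt^{-j}$. The equivariant homomorphism
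\[
\varpi:\cV\to\cV',\qquad(w,p\otimes\eta)\mapsto w+\sum_{j=1}^L[p\eta]_{-j}\,t^{-j},
\]
is surjective at every point of $\Pi$, as one sees by taking $\eta\in\Bbbk^Nt^{-j-\deg p}$ for $1\leq j\leq L$. The map $(\bar x,\zeta)$ identifies $\mathcal E$ with the closed subvariety $\{\varpi(\zeta)=z\}$ of the product of $V^\circ$ with the total space of $\cV$.

Let $\overline C$ be the closure of $C$ in $V^\circ\times\PP(\cV\oplus\cO_\Pi)$, the second factor being the projective completion of $\cV$. Let $\theta$ be the section of the tautological bundle $\cO(1)$ of this factor which defines the hyperplane at infinity. Then $\zeta$ extends to an invariant section of $\cV(1)$ on $\overline C$. Its zero scheme is still $O$, and $\varpi(\zeta)=\theta z$. The geometric quotient $\overline C/\Gm$ is projective over $W$, with image in $Z_D$.

For an equivariant vector bundle $\mathcal F$ on $\overline C$, the invariant sections form a coherent sheaf on $\overline C/\Gm$. It is locally free of the same rank over the locus where the action is free. Choose a projective birational morphism $Y\to\overline C/\Gm$, which is an isomorphism over this locus, such that the pull-back $\widetilde{\mathcal F}$ of this sheaf modulo torsion is locally free for $\mathcal F=\cV(1)$, for $\mathcal F=\cV'(1)$, and for the coordinate summands of $\cV'$. Since $\Gm$ is linearly reductive, the additive functor $\mathcal F\mapsto\widetilde{\mathcal F}$ preserves surjections. It also preserves the non vanishing of an invariant section, because a nowhere vanishing one splits equivariantly over each affine open subset of the quotient.

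We have $\widetilde{\cV'}=\bigoplus\mathcal L_i$, where $\mathcal L_i$ is an extension of $z_i$, and $z$ is a regular section of this bundle. Its zero scheme $Y_0$ is complete. The sheaf
\[
\mathcal K=\ker\bigl(\widetilde{\cV(1)}\to\widetilde{\cV'(1)}\bigr)
\]
is locally free of rank $\dim Y-k$. As $\varpi(\zeta)=\theta z$, the restriction of $\zeta$ to $Y_0$ is a section of $\mathcal K$. It vanishes only at the point corresponding to $O$. By Steps 1 and 2, the components of $\zeta$ form a regular system of parameters of $Y$ at this point. Hence, near it, the $z_i$ cut out $Y_0$ transversally and $\zeta|_{Y_0}$ has a simple zero. Therefore $(H_{I_1}\cdot\alpha)=1$ for $\alpha=c_{\mathrm{top}}(\mathcal K)\cap[Y]$.
\end{proof}

\subsection{Divisibility of intersection numbers}

\begin{defn}
A point $x\in Z_D$ is \emph{degenerate} if
\[
2\deg\nabla F(x)\leq(d-2)\deg x+D\,m(x).
\]
A closed subvariety $Y\subset Z_D$ is \emph{critical} if $\dim Y=k_{m(Y)}$ and its general point is degenerate.
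\end{defn}

\begin{prop}\label{prop:div}
Suppose that every critical subvariety $Y\subset Z_D$ has a projective birational modification $Y'$ with extensions for which $D$ divides $(H_{I_{m(Y)}}\cdot Y')$. Then $D$ divides $(H_{I_1}\cdot\alpha)$ for every $W$-variety with image in $Z_D$, every choice of extensions, and every $k$-cycle $\alpha$ on it.
\end{prop}

\begin{proof}
We prove the following by descending induction on $m$: on any $W$-variety with image in $Z_D\cap W^m$, and for any extensions, $D$ divides $(H_{I_m}\cdot\alpha)$ for all $k_m$-cycles $\alpha$. This is vacuous for $m>e$. Assume it for all $m'>m$. Applying it to the class $(\prod_{i\in I\setminus I_{m'}}H_i)\cdot[\Gamma]$, we obtain:
\begin{itemize}
\item[$(*)$] If $\Gamma$ is a $W$-variety with image in $Z_D$ and $m(\Gamma)=m'>m$, and if $I\supset I_{m'}$ has $\dim\Gamma$ elements, then $D$ divides $(H_I\cdot\Gamma)$.
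\end{itemize}
It remains to treat $\alpha=[Y]$, where $\pi(Y)\subset Z_D$, $\dim Y=k_m$ and $m(Y)=m$.

\smallskip\noindent\emph{Step 1: reduction to subvarieties.}
For $i\in I_m$, two extensions of $z_i$ on $Y$ differ by a Cartier divisor supported outside $\pi^{-1}(U_i)$. Changing the extension therefore changes $(H_{I_m}\cdot Y)$ by an integral combination of numbers $(H_{I_m\setminus\{i\}}\cdot\Gamma)$, where $m'=m(\Gamma)$ is a multiple of $m$ which does not divide $a_i$. Then $m'>m$ and $I_{m'}\subset I_m\setminus\{i\}$, so $(*)$ applies. Consequently the class
\[
\nu(Y)=(H_{I_m}\cdot Y)\in\mathbb Z/D\mathbb Z
\]
is independent of the extensions, and it can be defined on any modification of $Y$. Use extensions pulled back from a modification of $\pi(Y)$. The projection formula shows that $\nu(Y)=0$ if $\dim\pi(Y)<k_m$, and that $\nu(Y)$ is a multiple of $\nu(\pi(Y))$ otherwise. So we may assume that $Y$ is a closed subvariety of $Z_D$.

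If $Y$ is critical, then $\nu(Y)=0$ by hypothesis. Otherwise, let $\hat Y\subset V^\circ$ be its preimage, let $x\in\hat Y$ be general, and put $\gamma=\deg\nabla F(x)>0$. We argue by induction on the pair
\begin{equation}\label{eq:pair}
\bigl(\gamma,\ \#\{i:\deg F_i(x)=\gamma\}\bigr),
\end{equation}
ordered lexicographically.

\smallskip\noindent\emph{Step 2: realizing $Y$ as a divisor.}
Choose $j$ with $\deg F_j(x)=\gamma$ and put $b=Dm-\gamma$, a multiple of $m$. Since $x$ is not degenerate,
\begin{equation}\label{eq:hensel}
(d-2)\deg x+b<\gamma,\qquad(d-2)\deg x+2b<Dm.
\end{equation}
As $\gamma\leq(d-1)\deg x$, we also have $-L\leq b<\deg x$. For $s\in\Bbbk$, let $x_s=x+st^b\mathbf e_j\in V^\circ$, where $\mathbf e_j$ is the $j$-th basis vector. By Taylor expansion and \eqref{eq:hensel},
\begin{equation}\label{eq:taylor}
\deg\bigl(F_i(x_s)-F_i(x)\bigr)<\gamma\ \text{ for all }i,\qquad
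\deg\bigl(F(x_s)-s\,[F_j(x)]_\gamma\,t^{Dm}\bigr)<Dm.
\end{equation}
Let $\hat B\subset V^\circ$ be the closure of the set of all these $x_s$, and let $B=\hat B/\Gm\subset W^m$. This is a variety of dimension $k_m+1$ containing $Y$, on which $\deg F\leq Dm$.

Consider the functions $g=[F]_{Dm}$ and $g_1=[F_j]_\gamma$. The closure of $\hat B$ in $V$ is a product $B'\times\A^1$, the coordinate $s$ on $\A^1$ being the $j$-th coordinate of $c_b$. By \eqref{eq:taylor}, on this product $g_1$ does not depend on $s$, and $g=g_0+sg_1$ for a function $g_0$ on $B'$. So the zero scheme of $g$ on $\hat B\cap\{g_1\neq0\}$ is integral, and hence equal to $\hat Y\cap\{g_1\neq0\}$.

Let $\phi$ be a generator of $\cO(m)$ near the generic point of $Y$. Then $\psi=g/\phi^D$ is a rational function on $B$ which generates the maximal ideal of $\cO_{B,Y}$. Moreover, every other component of $B\cap\{g=0\}$ lies in $\{g_1=0\}$. By \eqref{eq:taylor}, its pair \eqref{eq:pair} is smaller than that of $Y$.

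\smallskip\noindent\emph{Step 3: conclusion.}
Let $\tilde B\to B$ be a normal projective birational modification carrying extensions, and write $\operatorname{div}\psi=\sum n_\Gamma\Gamma$ on $\tilde B$. By \S\ref{par:numbers},
\[
\textstyle\sum n_\Gamma\,(H_{I_m}\cdot\Gamma)=0.
\]
We examine the terms modulo $D$.

a) If $m(\Gamma)>m$, then $\pi(\Gamma)\subset Z_D$ because $\deg F\leq Dm<D\,m(\Gamma)$. The term vanishes by $(*)$.

b) Suppose that $m(\Gamma)=m$ and that $g$ is not identically zero on $\pi(\Gamma)$. Let $\phi'$ generate $\cO(m)$ near the generic point of $\pi(\Gamma)$. Along $\Gamma$, the function $\psi$ is a unit times $(\phi'/\phi)^D$. So $D$ divides $n_\Gamma$.

c) Suppose that $m(\Gamma)=m$ and that $g$ vanishes on $\pi(\Gamma)$. Then $\pi(\Gamma)\subset Z_D$. If $\dim\pi(\Gamma)<k_m$, then $\nu(\Gamma)=0$ by Step 1. If $\pi(\Gamma)$ is a component of $B\cap\{g=0\}$ other than $Y$, it is either critical or covered by the induction on \eqref{eq:pair}, so again $\nu(\Gamma)=0$. Finally, by Step 2, exactly one $\Gamma$ dominates $Y$. It is birational to $Y$ and has $n_\Gamma=1$.

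The relation thus reduces to $\nu(Y)=0$.
\end{proof}

\subsection{Proof of Theorem A}

By \S\ref{par:uniruled} and \S\ref{par:lift}, Theorem A follows from its affine version:

\begin{thm}\label{thm:affine}
If $Q$ is smooth, then $\deg_t(F\circ\Phi)\geq d-1$ for every birational morphism $\Phi:\A^1\times S\to\A^N$.
\end{thm}

\begin{proof}
Take $D=d-1\geq2$. Let $x\in Z_D$ and let $c$ be its leading coefficient. Since $\deg x\geq m(x)$, we have $d\deg x>D\,m(x)$, and so $F(c)=0$. As $Q$ is smooth, $\nabla F(c)\neq0$. Hence
\[
2\deg\nabla F(x)-(d-2)\deg x=d\deg x>D\,m(x).
\]
So $Z_D$ has no degenerate point, for any $e$ and $o$, and the hypothesis of Proposition \ref{prop:div} is empty. If $\deg_t(F\circ\Phi)<D$, Propositions \ref{prop:one} and \ref{prop:div} would imply that $D$ divides $1$.
\end{proof}

\begin{cor}
In characteristic zero, if $Q$ is smooth, then $\partial^{d-1}F\neq0$ for every nonzero locally nilpotent derivation $\partial$ of the polynomial ring in $N$ variables.
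\end{cor}

\begin{proof}
A local slice of $\partial$ gives an open embedding $\A^1\times S\to\A^N$ under which $\partial$ becomes $\partial/\partial t$. Apply Theorem \ref{thm:affine} to it.
\end{proof}

\section{Complements of singular hypersurfaces}

From now on $\Bbbk=\C$. We write $\sigma=\sigma(Q)$, which is also the log canonical threshold of the ideal $\mathfrak a=(F)+(F_1,\dots,F_N)^2$ on $\A^N\setminus\{0\}$. Let $J$ be the space of jets $y=y_0+y_1\tau+\dots+y_l\tau^l$ with $y_i\in\C^N$. For series in $\tau$, the symbol $[\,\cdot\,]_j$ denotes the coefficient of $\tau^j$. By Musta\c{t}\u{a}'s description of the log canonical threshold \cite{Mu},
\begin{equation}\label{eq:Mu}
\codim_J\{y:y_0\neq0,\ \ord_y\mathfrak a\geq j\}\geq j\sigma\qquad\text{for }1\leq j\leq l+1.
\end{equation}
In the next two subsections we assume the hypotheses of the first part of Theorem B. They imply that $(d-1)\sigma>n$ and $\sigma>1$. In view of \S\ref{par:uniruled}, \S\ref{par:lift} and Proposition \ref{prop:one}, it suffices to verify the hypothesis of Proposition \ref{prop:div} for $D=2$.

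\subsection{The case of odd degree}

This case is settled by the following lemma.

\begin{lem}\label{lem:critical}
If $Y\subset Z_2$ is critical, then $d$ is even and $\deg x=m(Y)$ on $Y$.
\end{lem}

\begin{proof}
Put $m=m(Y)$ and let $m\epsilon$ be the degree of a general $x\in\hat Y$. Write $x=t^{m\epsilon}y(\tau)$ with $\tau=t^{-m}$. This embeds $\hat Y$ in $J$ for $l=\epsilon+\lfloor L/m\rfloor\geq d\epsilon$. Since $\dim J=N\epsilon+k_m$, the codimension of $\hat Y$ is $N\epsilon-1$. For general $y\in\hat Y$, let $a=\ord\nabla F(y)$. The definitions of $Z_2$ and of degeneracy give
\[
y_0\neq0,\qquad\ord F(y)\geq d\epsilon-1,\qquad2a\geq d\epsilon-2.
\]
If $2a\geq d\epsilon-1$, then \eqref{eq:Mu} yields the contradiction
\[
N\epsilon-1\geq(d\epsilon-1)\sigma=\epsilon(d-1)\sigma+(\epsilon-1)\sigma>N\epsilon-1.
\]
So $2a=d\epsilon-2$. The jets $y+\tau^a\xi$ with $\xi\in\C^N$ all have order at least $2a$ along $\mathfrak a$. The coefficient $[F(y+\tau^a\xi)]_{2a}$ is a polynomial in $\xi$ with nonzero linear part. Hence these jets sweep out a variety of dimension larger than $\dim\hat Y$, and \eqref{eq:Mu} gives
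\[
N\epsilon-2\geq(d\epsilon-2)\sigma=\epsilon(d-1)\sigma+(\epsilon-2)\sigma.
\]
This is impossible for $\epsilon\geq2$. Thus $\epsilon=1$ and $d=2a+2$.
\end{proof}

\subsection{The case of even degree}

Let $d=2a+2$ and $l\geq d$. The function $g(y)=[F(y)]_{2a}$ is a form of degree $d$ on $J$ which vanishes on $\{y_0=0\}$. Let $M=\{g=1\}\subset J$. The next proof is a topological form of the stationary phase method for exponential sums modulo prime powers; compare \cite{CKM}.

\begin{lem}\label{lem:milnor}
We have $\tilde H_j(M,\mathbb F_2)=0$ for $j\leq2n-1$.
\end{lem}

\begin{proof}
For a locally closed subvariety $\Sigma\subset J$, put
\[
E_j(\Sigma)=H_c^{2\dim J-j}(\Sigma\cap\{\re g\leq1\},\mathbb F_2).
\]
Since $g$ is homogeneous, $M$ is a deformation retract of $\{\re g>1\}$. Duality then gives
\[
\tilde H_{j-1}(M,\mathbb F_2)\simeq H_j(J,\{\re g>1\};\mathbb F_2)\simeq E_j(J).
\]
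By the long exact sequences of cohomology with compact support, it suffices to stratify $J$ by subvarieties $\Sigma$ such that $E_j(\Sigma)=0$ for $j\leq2n$. This vanishing holds for $\{y_0=0\}$, which has codimension $n+1$. It also holds whenever $\Sigma\simeq\Sigma'\times\C$ with $g$ the second projection, since a closed half-plane has no cohomology with compact support. Inside $\{y_0\neq0\}$, there are two kinds of strata of this form.

a) On the stratum where $\ord F(y)=i<2a$, the action $y\mapsto\exp(s\tau^{2a-i})y$ of $s\in\C$ adds $s\cdot d\,[F(y)]_i$ to $g$. The function $[F(y)]_i$ is an invariant unit.

b) Consider the stratum where $\ord F(y)\geq2a$, $\ord\nabla F(y)=i<a$, and $j$ is the first index with $\ord F_j(y)=i$. The action $y\mapsto y+s\tau^{2a-i}\mathbf e_j$ adds $s[F_j(y)]_i$ to $g$, and $[F_j(y)]_i$ is an invariant unit.

There remains the locus where $y_0\neq0$, $\ord F(y)\geq2a$ and $\ord\nabla F(y)\geq a$. It is the preimage of a set $T_0$ of truncated jets $(y_0,\dots,y_{a-1})$. On each fiber over $T_0$, the function $g$ depends only on $y_a$. It is a polynomial of degree at most two in $y_a$, with gradient $[\nabla F(y)]_a$. Stratify $T_0$ by smooth irreducible varieties $T$, invariant under the torus action $y(\tau)\mapsto\lambda y(\mu\tau)$, such that the quadratic part of $g$ has constant rank $\rho$ over $T$, and $g$ has a critical point either in every fiber over $T$ or in none. Let $\Sigma$ be the preimage of $T$ and let $\kappa=\codim_J\Sigma$.

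If there are no critical points, each fiber is a product as above, and all $E_j(\Sigma)$ vanish by the Leray spectral sequence. Otherwise, locally over $T$, there are analytic fiber coordinates in which $g=c+\xi_1^2+\dots+\xi_\rho^2$, where the critical value $c$ is a regular function on $T$. The condition $\re g\leq1$ reads
\[
|\re\xi|^2\leq|\operatorname{Im}\xi|^2+1-\re c.
\]
Where $\re c>1$, this subset of the fiber has no cohomology with compact support. Over $\{\re c\leq1\}$, it retracts properly by deformation onto $\{\re\xi=0\}$, which has real codimension $\rho$. Hence
\[
E_j(\Sigma)\simeq H_c^{2\dim T+2\kappa+\rho-j}(T\cap\{\re c\leq1\},\mathbb F_2).
\]
Put $\delta=0$ if $c$ is identically zero, and $\delta=1$ otherwise. In the second case $T\cap\{\re c\leq1\}$ is a proper closed subset of the connected manifold $T$, by homogeneity, so its cohomology in degree $2\dim T$ vanishes. In both cases, $E_j(\Sigma)=0$ for $j<2\kappa+\rho+\delta$.

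By \eqref{eq:Mu}, $\kappa\geq2a\sigma$. The critical points in the fibers form an irreducible variety of codimension $\kappa+\rho$, on which $\ord\nabla F(y)\geq a+1$ and $g=c$. Letting $\mu$ tend to $0$ shows that its closure in $\{y_0\neq0\}$ contains a constant jet. On this closure, the conditions $[F(y)]_{2a}=[F(y)]_{2a+1}=0$ amount to $1+\delta$ equations, and they hold at that constant jet. So \eqref{eq:Mu} gives $\kappa+\rho+1+\delta\geq(2a+2)\sigma$. Adding the two inequalities, we find
\[
2\kappa+\rho+\delta\geq2(d-1)\sigma-1>2n.\qedhere
\]
\end{proof}

\begin{parn}
We can now finish the proof of the first part of Theorem B, by an argument of Borsuk--Ulam type. Let $Y\subset Z_2$ be critical and let $m=m(Y)$. By Lemma \ref{lem:critical} and its proof, $Y$ is a closed subvariety of codimension $n$ in $W'=(J\setminus\{y_0=0\})/\Gm$, where $y_i$ has weight $1-i$. The variety $W'$ is a vector bundle over $\PP^n$, and $m(x)=m$ at all its points. The $z_i$ with $i\in I_m$ cut out transversally a section of this bundle. Therefore
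\[
[Y]=(H_{I_m}\cdot Y)\,h^n\quad\text{in }H^{2n}(W',\mathbb Z),
\]
where $h$ is the pull-back of the hyperplane class.

The function $g$ has weight two and vanishes on $Y$. So the open subset $\{g\neq0\}$ of $W'$ is disjoint from $Y$, and it is the quotient of $M$ by the free action of $\{\pm1\}$. On it, $h$ reduces modulo two to $w^2$, where $w\in H^1(M/\{\pm1\},\mathbb F_2)$ is the class of the double cover. Lemma \ref{lem:milnor} and the Gysin sequence of this cover show that $w^{2n}\neq0$. Hence $(H_{I_m}\cdot Y)$ is even, which is the hypothesis of Proposition \ref{prop:div}.
\end{parn}

\subsection{Cylinders on the boundary of the criterion}

Let $d\geq3$, $q\geq2$ and $l=d-2$. We take homogeneous coordinates $(a,s)\in\C^q\times\C^{ql+1}$ on $\PP^n$, so that $n=q(d-1)$. Let $M_1,\dots,M_l$ be $q\times q$ matrices and $u$ a row of length $q$, whose entries are general linear forms in $s$. Let $P(a)$ be a general form of degree $d$. The second part of Theorem B is contained in the following statement.

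\begin{prop}
The hypersurface $Q$ defined by $F=uM_l\cdots M_1a+P(a)$ has $\sigma(Q)=q$, and its complement is $\A^1$-ruled.
\end{prop}

\begin{proof}
Put $a_0=a$, $a_j=M_ja_{j-1}$, $u_l=u$ and $u_{j-1}=u_jM_j$. A second subscript denotes an entry of these vectors. Given the values of $a_0,\dots,a_l$ and $F$, the vector $s$ solves the square linear system
\[
M_j(s)a_{j-1}=a_j\quad(1\leq j\leq l),\qquad u(s)a_l=F-P(a_0).
\]
Its determinant has the form $h=\sum_ih_i(a_0,\dots,a_{l-1})\,a_{l,i}$. Setting all $a_j$ equal to $\mathbf e_1$ shows that $h_1\neq0$. The map $(a,s)\mapsto(a_0,\dots,a_l,F)$ is an isomorphism over $\{h\neq0\}$, and where $h_1\neq0$ we may replace the coordinate $a_{l,1}$ by $h$. Thus, in the chart $a_{0,1}=1$, the open set $\{Fhh_1\neq0\}$ is the product of a variety with $\A^{q-1}$, the latter having coordinates $a_{l,2},\dots,a_{l,q}$. This is a cylinder in $\PP^n\setminus Q$.

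The ideal $\mathfrak a$ lies in the square of the ideal generated by the $2q\leq n$ entries of $a_0$ and $u_0$. Hence $\sigma\leq q$. We prove the reverse inequality in three steps.

First regard all entries of $u$, $M_j$ and $a$ as independent variables, and let $\Psi=uM_l\cdots M_1a$. Let $v$ be a divisorial valuation centered on this affine space, with log discrepancy $A(v)$. After general changes of basis in the $l+1$ copies of $\C^q$, the minima $\alpha_j$ and $\beta_j$ of $v$ on the entries of $a_j$ and $u_j$ are attained on the first entries. Now make a birational change of coordinates. Replace the first column of each $M_j$ by $a_j$, then $u_{l,1}$ by $\Psi$, and then, for $j=l,\dots,1$, the rest of the first row of $M_j$ by $u_{j-1,2},\dots,u_{j-1,q}$. The Jacobian determinant is
\[
\pm a_{l,1}\prod_{j=1}^la_{j-1,1}^q\,u_{j,1}^{q-1}.
\]
The wedge product of the logarithmic differentials of the new coordinates has at most a simple pole along any divisor. So the sum of their values is at most $A(v)$ plus the value of the Jacobian. This gives
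\[
A(v)\geq v(\Psi)+(q-1)(\alpha_l+\beta_0).
\]
The entries of $a_l$ and $u_0$ are partial derivatives of $\Psi$. It follows that $\lct((\Psi)+J_\Psi^2)\geq q$.

Next let $G$ be the vector space of all choices of linear forms for $u$ and the $M_j$, and put $F_0=F-P$. On $G\times\{(a,s):s\neq0\}$, the function $F_0$ is the pull-back of $\Psi$ by a smooth morphism, so $\lct((F_0)+J_{F_0}^2)\geq q$ there. Let $J'\subset J_{F_0}$ be generated by the derivatives with respect to $a$ and $s$. Take a common log resolution of $(F_0)$ and $(F_0)+J'^2$. It has relative simple normal crossings over a dense open subset of $G$. Over this subset, vector fields on $G$ lift locally to logarithmic vector fields, and these map $F_0$ into $(F_0)$. By the chain rule, $(F_0)+J_{F_0}$ and $(F_0)+J'$ then generate the same ideal on the resolution. Restricting to a general fiber, we conclude that for general linear forms the threshold attached to $F_0$ is at least $q$ on $\{s\neq0\}$.

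Finally, $Q$ is smooth outside $\{a=0\}$ by Bertini's theorem. For $\lambda\neq0$, the hypersurface $F_0+\lambda^{d-1}P=0$ is carried to $Q$ by the automorphism $a\mapsto\lambda a$, which fixes $\{a=0\}$ pointwise. Letting $\lambda$ tend to $0$, the lower semicontinuity of log canonical thresholds in families \cite{Mu} shows that $\sigma\geq q$.
\end{proof}

\end{document}
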